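\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Spectral gaps of eSWAP circuits]{Exact spectral gaps of all-to-all eSWAP circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

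\begin{abstract}
In this paper, we determine the spectral gap of the second-moment Hamiltonian of the all-to-all eSWAP circuit on $n$ sites of dimension $d$. It equals $1/2$ for $d=2$ and $n\geq 4$, and it equals $1/4$ for every $d\geq 3$ once $n$ exceeds an absolute constant. This answers a question of Liang and Zhu. As an application, we show that the eSWAP chain has a gap of order $n^{-2}$, uniformly in $d$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq 3$, $d\geq 2$, $[n]:=\{1,\ldots,n\}$, and let the symmetric group $\Sy_n$ permute the factors of $(\C^d)^{\otimes n}$. For a pair $e\subset[n]$, write $\tau_e$ for the corresponding transposition. The unitaries $\exp(-\mathrm{i}t\tau_e)$ are called eSWAP gates. Up to a phase, they are the only two-site gates commuting with $\mathrm{SU}(d)$. The speed at which a product of random gates approaches its limiting distribution is measured by the spectral gaps of its moment operators. For circuits without symmetry these gaps have been studied in depth, see \cite{BH,BHH,HL} and the references there.

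Symmetric circuits behave differently. Local symmetric gates need not generate all symmetric unitaries \cite{Mv,MLH}, and conservation laws produce slow modes, such as the two-particle encounter mode of $\mathrm U(1)$-symmetric circuits \cite{Y}. In \cite{LZLJL}, Li, Zheng, Liu, Jiang and Liu conjectured that the second-moment Hamiltonian of the qubit eSWAP chain has a gap of order $n^{-2}$. Liang and Zhu \cite{LZ} proved this conjecture. Their main step is the lower bound $0.065\ldots$ for the gap on the complete graph. In \cite[Section 10]{LZ} they asked for the asymptotic size of that gap, and they raised the problem of obtaining gap bounds in higher local dimension. These two questions are the subject of this work.

To state our results we need some notation. On $((\C^d)^{\otimes n})^{\otimes 4}$, let $\tau_e^{(i)}$ act as $\tau_e$ on the $i$-th of the four factors, and set
$$N_e:=\tfrac14\bigl(\tau_e^{(1)}+\tau_e^{(2)}-\tau_e^{(3)}-\tau_e^{(4)}\bigr).$$
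If $U=\exp(-\mathrm it\tau_e)$ and $t$ is uniform in $[0,2\pi]$, then the mean of $U\otimes U\otimes\overline U\otimes\overline U$ is the orthogonal projection onto $\ker N_e$. Let $h_e$ be the complementary projection. The second-moment Hamiltonians of the complete graph and of the chain are
$$H_n:=\sum_{e\subset[n]}h_e,\qquad H_n^{\rm path}:=\sum_{i=1}^{n-1}h_{\{i,i+1\}}.$$
We write $\Delta(\cdot)$ for the smallest positive eigenvalue and put $\gamma_{n,d}:=\Delta(H_n)$. Our first main result computes this number for qubits.

\begin{thm}\label{main1}
For every $n\geq4$, we have $\gamma_{n,2}=1/2$.
\end{thm}

One step of the all-to-all circuit has moment operator $1-\binom n2^{-1}H_n$. Hence, after $k$ random gates on $n$ qubits, the second moment is at operator-norm distance exactly $\bigl(1-\frac1{n(n-1)}\bigr)^k$ from its limit. Our second main result shows that the gap is halved when Young diagrams with three rows are allowed, and that further rows make no difference for large $n$.

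\begin{thm}\label{main2}
There are absolute constants $c>0$ and $n_0$ with the following properties.

(a) $\gamma_{n,d}\geq c$ for all $n\geq3$ and $d\geq2$.

(b) $\gamma_{n,d}=1/4$ for all $n\geq n_0$ and $d\geq3$.
\end{thm}

As an application, we extend the theorem of Liang and Zhu to every local dimension. We may and do assume that $c\leq1$.

\begin{thm}\label{main3}
For all $n\geq3$ and $d\geq2$, we have
$$\frac{6c}{(3c+4)\,n^2}\leq\Delta(H_n^{\rm path})\leq\frac{\pi^2}{2n^2}.$$
For $d=2$ and $n\geq4$, one may take $c=1/2$.
\end{thm}

The proofs combine two ingredients. The operator $\sum_eN_e$ acts on each irreducible $\Sy_n^4$-module by a scalar in $\frac14\mathbb Z$, which we call the charge. On permutation-invariant vectors, the absolute value of the charge is a lower bound for $H_n$, and this bound is attained in the modules responsible for the values $1/2$ and $1/4$. Modules of smaller charge are treated by deleting one site. This recursion is the one used in \cite[Section 5]{LZ}, and it goes back to work on the Kac walk \cite{C,CCL}. The estimate in \cite{LZ} loses a factor at every step. Using Young's seminormal form, we show that nothing is lost when the charge is small.

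We mention the limits of these results. We do not compute $n_0$. For $d\geq3$ the circuit has additional conserved quantities \cite{MLH}, so the gap measures convergence to the Haar measure of the closed group generated by the gates. The questions in \cite{LZ} about the limit of $n^2\Delta(H_n^{\rm path})$ and about higher moments are not settled here.

The paper is arranged as follows. In Section \ref{preli}, we recall the seminormal form, the local structure of $H_n$ and its kernel. In Section \ref{tools}, we introduce the charge and set up the deletion of a site. In Section \ref{qubit}, we prove Theorem \ref{main1}. In Section \ref{qudit}, we prove Theorem \ref{main2} and deduce Theorem \ref{main3}.

\section{Preliminary}\label{preli}

\subsection{Some basics about symmetric groups}\label{basics}
For the facts in this subsection we refer to \cite{GW,OV}. For $\lambda\vdash n$, let $V_\lambda$ be the irreducible $\Sy_n$-module, realized by real orthogonal matrices, and let $f^\lambda$ be its dimension. For the conjugate partition we have $V_{\lambda'}\cong V_\lambda\otimes\sgn$. The content of the box $(i,j)$ is $j-i$. The sum of all transpositions acts on $V_\lambda$ by the sum $\mathtt c(\lambda)$ of the contents.

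We call $\mu$ a \emph{child} of $\lambda$ if it is obtained by removing one box. The restriction of $V_\lambda$ to $\Sy_{n-1}$ is the direct sum of the $V_\mu$ over all children $\mu$. Let $K_\mu$ be the projection onto $V_\mu$. Restricting once more, we get $V_\lambda=\bigoplus_\kappa V_\kappa\otimes M_\kappa$, where $M_\kappa$ has an orthonormal basis indexed by the one or two chains $\kappa\subset\mu\subset\lambda$. By Young's seminormal form, in its orthogonal normalization, $\tau:=\tau_{\{n-1,n\}}$ acts on $M_\kappa$ by an orthogonal involution whose diagonal entry at $\mu$ is
\begin{equation}\label{young}
\frac1{\mathtt c(\lambda/\mu)-\mathtt c(\mu/\kappa)}.
\end{equation}

For $j\in[n]$, let $K_\mu^{[j]}$ be the conjugate of $K_\mu$ by a permutation sending $n$ to $j$. The sum of these projections commutes with $\Sy_n$. Taking traces, we obtain
\begin{equation}\label{average}
\sum_{j=1}^nK_\mu^{[j]}=\frac{nf^\mu}{f^\lambda}.
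\end{equation}

Let $E_n:=V_{(n-1,1)}$, viewed as the space of vectors in $\C^n$ with sum zero. The hook $(n-a,1^a)$, with \emph{leg} $a$, affords $\Lambda^aE_n$ and has content sum $\binom n2-na$. We also use two classical dimension bounds, see \cite{R}. If $n\geq5$ and $f^\lambda>1$, then $f^\lambda\geq n-1$. If $n\geq9$ and $\lambda$ is not a hook, then
\begin{equation}\label{rasala}
f^\lambda\geq n(n-3)/2.
\end{equation}

\subsection{The moment Hamiltonian}\label{moment}
A \emph{sector} of size $n$ is a quadruple $\ul=(\lambda^{(1)},\ldots,\lambda^{(4)})$ of partitions of $n$. We set $V_{\ul}:=V_{\lambda^{(1)}}\otimes\cdots\otimes V_{\lambda^{(4)}}$. By Schur--Weyl duality, $((\C^d)^{\otimes n})^{\otimes4}$ is a direct sum of modules $V_{\ul}$, and $V_{\ul}$ occurs if and only if all four partitions have at most $d$ rows. So we can work in one $V_{\ul}$ at a time. A child of a sector is obtained by choosing a child of each component.

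Put $S_e:=\tau_e^{(1)}\tau_e^{(2)}\tau_e^{(3)}\tau_e^{(4)}$. These operators generate the diagonal action of $\Sy_n$, and the word \emph{invariant} refers to this action unless another one is named. Let $p_e:=(1-S_e)/2$, and let $q_e^\pm$ be the projection onto the $(\pm1)$-eigenspace of $N_e$. Thus $q_e^+$ and $q_e^-$ correspond to the joint eigenvalues $(1,1,-1,-1)$ and $(-1,-1,1,1)$ of the $\tau_e^{(i)}$, while $p_e$ corresponds to the eigenvalues $\pm\frac12$ of $N_e$. As in \cite[Proposition 2.1]{LZ}, we get the orthogonal decomposition
\begin{equation}\label{split}
h_e=p_e+q_e^++q_e^-.
\end{equation}

\begin{lem}\label{noninv}
The operator $H_n$ commutes with the diagonal action, and $H_n\geq n/2$ on the orthogonal complement of the invariant vectors.
\end{lem}

\begin{proof}
The diagonal action permutes the $h_e$. On its isotypic component of type $\nu\neq(n)$, the operator $\sum_ep_e$ is the scalar $\frac12\bigl(\binom n2-\mathtt c(\nu)\bigr)\geq n/2$. Now use \eqref{split}.
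\end{proof}

\subsection{Ground spaces}\label{ground}
For $m\leq n$, we define
$$\cG_m:=\bigcap_{e\subset[m]}\ker N_e\subseteq V_{\ul},$$
and we denote the projection onto $\cG_m$ by $P_m$. Then $\cG_n=\ker H_n$, and $\cG_m$ consists of $\Sy_m$-invariant vectors by \eqref{split}.

\begin{defn}
The three \emph{pairings} are $\pi_1=13|24$, $\pi_2=14|23$ and $\pi_3=12|34$. Given a pairing $\pi$, let $(g,g')\in\Sy_n\times\Sy_n$ act on $V_{\ul}$ by $g$ on the first pair of factors and by $g'$ on the second. For $\pi_3$, we multiply this action by $\sgn(gg')$. Let $\cP_m^\pi$ be the space of vectors fixed by $\Sy_m\times\Sy_m$, and let $P_m^\pi$ be the projection onto it.
\end{defn}

Each of the three actions restricts to the diagonal action, and $\cP_m^\pi\subseteq\cG_m$. In a sector $\um$ of size $m$, the space $\cP^\pi_m$ is nonzero exactly when the paired partitions are equal (for $\pi_1,\pi_2$) or conjugate (for $\pi_3$). We then say that $\um$ \emph{admits} $\pi$. In this case $\cP^\pi_m$ is spanned by a unit vector $\omega^\pi_{\um}$, which is a product of two maximally entangled vectors. If $\um$ admits two pairings $\pi\neq\pi'$, then any one component determines the others, and all four have the same dimension $f(\um)$. The inner product of the two vectors is the trace of a unitary matrix divided by $f(\um)^2$, so
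\begin{equation}\label{overlap}
|\ip{\omega^\pi_{\um}}{\omega^{\pi'}_{\um}}|\leq1/f(\um).
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{LZ}, based on \cite{LZLJL}}]\label{qubitground}
In a sector of size $m\geq5$ whose components have at most two rows, $\cG_m=\cP_m^{\pi_1}+\cP_m^{\pi_2}$.
\end{thm}

For arbitrary partitions we use Marin's description of the Lie algebra $\mathfrak g_m\subset\C\Sy_m$ generated by the transpositions. Note that $V_{\mu'}\cong V_\mu^*$ as $\mathfrak g_m$-modules.

\begin{thm}[{\cite{Ma}}]\label{marin}
Let $m\geq5$. The representations on $E_m$ and on the $V_\mu$ identify $[\mathfrak g_m,\mathfrak g_m]$ with the direct product of the following algebras: $\mathfrak{sl}(E_m)$; one $\mathfrak{sl}(V_\mu)$ for each unordered pair $\mu\neq\mu'$ of non-hooks; and the orthogonal or symplectic Lie algebra of a nondegenerate form on $V_\mu$ for each self-conjugate non-hook $\mu$.
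\end{thm}

\begin{cor}\label{generalground}
Let $\um$ be a sector of size $m\geq5$.
\begin{enumerate}
\item Suppose the components are hooks with legs $a_1,\ldots,a_4$. Then $\cG_m$ is the space of $\mathrm U(E_m)$-invariants in
$$V_{\um}=\Lambda^{a_1}E_m\otimes\Lambda^{a_2}E_m\otimes(\Lambda^{a_3}E_m)^*\otimes(\Lambda^{a_4}E_m)^*.$$
In particular, $\cG_m=0$ unless $a_1+a_2=a_3+a_4$.
\item Let $m\geq9$. Suppose that some component is not a hook, or that all components are hooks with legs in $\{1,m-2\}$. Then $\cG_m=\sum_\pi\cP^\pi_m$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) On $E_m$ we have $\tau_e=1-2r_e$, where $r_e$ is a projection of rank one. On $\Lambda^aE_m$ the same formula holds with $r_e$ acting as a derivation. Hence $-2N_e$ is the action of $r_e\in\mathfrak{gl}(E_m)$ on $V_{\um}$. The $r_e$ have nonzero trace, so they generate $\mathfrak{gl}(E_m)$ by Theorem \ref{marin}.

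(2) The space $\cG_m$ consists of the $\mathfrak g_m$-invariants in $V_{\mu^{(1)}}\otimes V_{\mu^{(2)}}\otimes V_{\mu^{(3)}}^*\otimes V_{\mu^{(4)}}^*$. A non-hook, or a hook with leg $1$ or $m-2$, affords the natural module of a factor in Theorem \ref{marin}, or its dual. These modules have dimension greater than $4$. By classical invariant theory \cite{GW}, the invariants in a product of at most four of them are spanned by complete contractions. A contraction of two factors is unique up to a scalar, so it is the maximally entangled vector used in the corresponding pairing.

This proves the claim unless both hooks and non-hooks occur. In that case a nonzero $\cG_m$ requires exactly two non-hooks, and its elements have the form $\omega\otimes z$, where $\omega$ is their contraction. Let $i,j$ be the other two positions. The equations $N_e(\omega\otimes z)=0$ say that $\tau_e^{(i)}\tau_e^{(j)}z=\pm z$, with the sign prescribed by the pairing. So $\omega\otimes z$ lies in some $\cP^\pi_m$.
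\end{proof}

\section{Charges and deletion of a site}\label{tools}
{\bf Throughout this section, $\ul$ is a sector of size $n$, and all operators act on $V_{\ul}$.}

\subsection{The charge of a sector}\label{charge}
\begin{defn}
The \emph{charge} of $\ul$ is
$$\ch(\ul):=\tfrac14\bigl(\mathtt c(\lambda^{(1)})+\mathtt c(\lambda^{(2)})-\mathtt c(\lambda^{(3)})-\mathtt c(\lambda^{(4)})\bigr)\in\tfrac14\mathbb Z.$$
We call $\ul$ \emph{neutral} if its charge is zero. We also set $R^\pm:=\sum_eq_e^\pm$.
\end{defn}

\begin{prop}\label{chargebound}
On the invariant vectors of $V_{\ul}$, we have
$$H_n=\ch(\ul)+2R^-=-\ch(\ul)+2R^+.$$
In particular, $H_n\geq|\ch(\ul)|$ on these vectors.
\end{prop}

\begin{proof}
If $v$ is invariant, then $p_ev=0$. Hence $h_ev=(q_e^++q_e^-)v$ and $N_ev=(q_e^+-q_e^-)v$. Sum over $e$ and use $\sum_eN_e=\ch(\ul)$.
\end{proof}

\begin{cor}\label{upper}
We have $\gamma_{n,d}\leq1/2$ for $n\geq4$ and $d\geq2$, and $\gamma_{n,d}\leq1/4$ for $n\geq5$ and $d\geq3$.
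\end{cor}

\begin{proof}
Suppose that $\lambda\neq\nu$ have a common child. Then $V_\lambda$ occurs in $V_\nu\otimes E_n$, so the sector $(\lambda,(n),\nu,(n-1,1))$ contains a nonzero invariant vector. Its second component is trivial, so $R^-=0$, and its charge is an eigenvalue of $H_n$. The content sums of $(n-1,1)$, $(n-2,2)$ and $(n-3,2,1)$ are
$$\tbinom n2-n,\qquad\tbinom n2-2n+2,\qquad\tbinom n2-3n+3.$$
The choice $\lambda=(n-2,2)$, $\nu=(n-1,1)$ gives charge $1/2$. The choice $\lambda=(n-3,2,1)$, $\nu=(n-2,2)$ gives charge $1/4$.
\end{proof}

\subsection{Deletion of a site}\label{deletion}
Let $Q_m$ be the projection onto the $\Sy_m$-invariant vectors. Write $Q:=Q_n$ and $S:=S_{\{n-1,n\}}$. There are two double cosets of $\Sy_{n-1}$ in $\Sy_n$, so for $\Sy_{n-1}$-invariant vectors $u,u'$ we have
\begin{equation}\label{gram}
n\ip{Qu}{Qu'}=\ip u{u'}+(n-1)\ip u{Su'}.
\end{equation}

\begin{defn}
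Let $T(\ul)$ be the least $T\geq0$ such that $n\|Qu\|^2\leq T\|u\|^2$ for all $u\in\cG_{n-1}$ orthogonal to $\cG_n$.
\end{defn}

The next proposition is the recursion of \cite[Section 5]{LZ}, stated for a single sector.

\begin{prop}\label{recursion}
Let $n\geq4$, and suppose that the components of $\ul$ have at most $d$ rows. Then every invariant unit vector $v\perp\cG_n$ satisfies
$$\ip v{H_nv}\geq\gamma_{n-1,d}\,\frac{n-T(\ul)}{n-2}.$$
\end{prop}

\begin{proof}
Put $u:=P_{n-1}v$. Since $\cG_n\subseteq\cG_{n-1}$, we have $u\perp\cG_n$. From $\|u\|^2=\ip v{Qu}\leq\|Qu\|$ we get $\|u\|^2\leq T(\ul)/n$. As $\ip v{h_ev}$ does not depend on $e$,
\[
\ip v{H_nv}=\frac n{n-2}\ip v{H_{n-1}v}\geq\frac n{n-2}\,\gamma_{n-1,d}\,(1-\|u\|^2).\qedhere
\]
\end{proof}

We now give three estimates for $T(\ul)$. For qubits, the first one is contained in \cite[Section 5]{LZ}.

\begin{lem}\label{onepairing}
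For $3\leq m\leq n$ and every pairing $\pi$, we have
$$\|Q_m(P^\pi_{m-1}-P^\pi_m)\|^2\leq\frac1{m-1}.$$
Hence $\|P^\pi_{m-1}u\|^2\leq\|P^\pi_mu\|^2+\|u\|^2/(m-1)$ for every $\Sy_m$-invariant vector $u$.
\end{lem}

\begin{proof}
It suffices to consider an irreducible $\Sy_m\times\Sy_m$-module $V_\alpha\boxtimes V_\beta$. There $P^\pi_{m-1}=0$ unless $\alpha,\beta\in\{(m),(m-1,1)\}$, and $Q_m=0$ unless $\alpha=\beta$. So only $E_m\boxtimes E_m$ contributes. In this module the range of $P^\pi_{m-1}$ is spanned by $\varepsilon\otimes\varepsilon$ for a real unit vector $\varepsilon$, and $\|Q_m(\varepsilon\otimes\varepsilon)\|^2=1/(m-1)$. The last claim follows by taking adjoints.
\end{proof}

\begin{lem}\label{twopairings}
Let $\pi\neq\pi'$, $u\in\cP^\pi_{n-1}$ and $u'\in\cP^{\pi'}_{n-1}$. Suppose that $u$ and $u'$ are supported on children of $\ul$ having a component of dimension at least $L$. Then $|\ip u{u'}|$ and $|\ip u{Su'}|$ are at most $\|u\|\|u'\|/L$.
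\end{lem}

\begin{proof}
The first bound follows from \eqref{overlap}. For the second, write $V_{\ul}=\bigoplus_{\uk}V_{\uk}\otimes M_{\uk}$ as an $\Sy_{n-2}^4$-module. Then $S$ acts unitarily on each $M_{\uk}$, and
$$u=\sum_{\uk}\omega^\pi_{\uk}\otimes x_{\uk},\qquad u'=\sum_{\uk}\omega^{\pi'}_{\uk}\otimes x'_{\uk}.$$
Let $\mathcal C$ be the set of $\uk$ admitting both pairings. By \eqref{overlap},
$$|\ip u{Su'}|\leq\sum_{\uk\in\mathcal C}\frac{\|x_{\uk}\|\,\|x'_{\uk}\|}{f(\uk)}.$$
By the Cauchy--Schwarz inequality and symmetry, it is enough to show that $\sum_{\mathcal C}\|x_{\uk}\|^2/f(\uk)\leq\|u\|^2/L$.

Different children of $\ul$ contribute orthogonal vectors to $x_{\uk}$, so we may assume that $u=\omega^\pi_{\um}$. Let $f\leq\tilde f$ be the dimensions attached to the two pairs in $\um$. For a child $\uk\in\mathcal C$ of $\um$, we have $\|x_{\uk}\|^2=f(\uk)^2/(f\tilde f)$. Such a child is determined by any one of its components, so the sum of the $f(\uk)$ is at most $f$. The required sum is therefore at most $1/\tilde f\leq1/L$.
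\end{proof}

\begin{lem}\label{hooks}
If $n\geq6$ and $\ul$ is a neutral sector consisting of four hooks, then $T(\ul)\leq1+\frac2{n-2}$.
\end{lem}

\begin{proof}
Put $m:=n-1=\dim E_n$, and let $\varepsilon\in E_n$ be a unit vector orthogonal to $E_{n-1}$. By Corollary \ref{generalground}(1), $\cG_n$ is the space of invariants of $\mathrm U(E_n)$, and $\cG_{n-1}$ is the space of invariants of the stabilizer of $\varepsilon$.

The irreducible $\mathrm U(E_n)$-modules with a vector fixed by this stabilizer are the spaces of spherical harmonics of bidegree $(k,l)$, with highest weight $(k,0,\ldots,0,-l)$, and the fixed vector is unique up to a scalar. Neutrality means that the center acts trivially, so $k=l$. The weights of $V_{\ul}$ have entries at most $2$, so $k\leq2$. The zonal functions for $k=1,2$ are (see \cite{F})
$$\varphi_1(x)=\frac{mx-1}{m-1},\qquad\varphi_2(x)=\frac{(m+1)(m+2)x^2-4(m+1)x+2}{m(m-1)},$$
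where $x=|\ip\varepsilon{g\varepsilon}|^2$. The operator $S$ is the action of $\tau\in\mathrm U(E_n)$, for which $x=m^{-2}$. At this point both functions are at most $2/(m(m-1))$. Now apply \eqref{gram}.
\end{proof}

\section{The spectral gap for qubits}\label{qubit}
{\bf Throughout this section, $d=2$ and all partitions have at most two rows.}

\subsection{Four and five sites}
\begin{lem}\label{base}
We have $\gamma_{n,2}\geq1/2$ for $n=4,5$.
\end{lem}

\begin{proof}
By Lemma \ref{noninv}, only invariant vectors matter. The content sums are $6,2,0$ for $n=4$ and $10,5,2$ for $n=5$. So every nonzero charge has absolute value at least $1/2$. By Proposition \ref{chargebound}, we may assume that the sector is neutral, and then $H_n=2R^+$.

Let $v$ be invariant and $w:=q^+_{\{1,2\}}v$. Then $q^+_{\{1,3\}}v=S_{\{2,3\}}w$. On each isotypic component for $\Sy_3^4$, the compression of $S_{\{2,3\}}$ to the range of $q^+_{\{1,2\}}$ is a product of four entries \eqref{young}. The first two are $1$ or $-\frac12$, and the last two are $\frac12$. Hence $\ip w{q^+_{\{1,3\}}v}\geq-\frac18\|w\|^2$. Each pair meets $2(n-2)$ other pairs, and projections attached to disjoint pairs commute. Therefore
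$$\|R^+v\|^2\geq\Bigl(1-\frac{n-2}4\Bigr)\ip v{R^+v}.$$
So the positive eigenvalues of $2R^+$ on invariant vectors are at least $(6-n)/2$.
\end{proof}

\subsection{Sectors of small charge}
{\bf In this subsection, we assume that $n\geq6$.} We identify the sector $(\lambda,\nu,\lambda,\nu)$ with $\End(V_\lambda\otimes V_\nu)$, equipped with the Hilbert--Schmidt inner product. The diagonal action then becomes conjugation.

\begin{lem}\label{equal}
If $\lambda=(n-r,r)$ with $r\geq2$, then $T(\lambda,\lambda,\lambda,\lambda)\leq2$.
\end{lem}

\begin{proof}
If $n=2r$, then $\lambda$ has one child, and $\cG_{n-1}=\cG_n$ by Theorem \ref{qubitground}. Otherwise, let $K_1,K_2$ be the projections onto the two children, of dimensions $f_1,f_2\geq n-2$. Let $F$ be the flip of $V_\lambda\otimes V_\lambda$ and $F_\pm:=(1\pm F)/2$. By Theorem \ref{qubitground}, an orthogonal basis of $\cG_{n-1}$ consists of the six projections
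$$Z_1^\pm:=F_\pm(K_1\otimes K_1),\qquad Z_2^\pm:=F_\pm(K_2\otimes K_2),\qquad Z_0^\pm:=F_\pm-Z_1^\pm-Z_2^\pm$$
and the two operators $F_\pm(K_1\otimes1-1\otimes K_1)$. The last two are killed by $Q$, and $Q$ does not mix the two signs.

Fix a sign and drop it from $Z_i^\pm$. Put $W_{ij}:=\ip{Z_i}{SZ_j}$. On the span of $Z_0,Z_1,Z_2$, the nonnegative form $n\|Qu\|^2$ has the eigenvector $F_\pm\in\cG_n$ with eigenvalue $n$. By \eqref{gram}, the other two eigenvalues have sum
$$2n-(n-1)\Xi,\qquad\text{where }\ \Xi:=\sum_{i=0}^2\Bigl(1-\frac{W_{ii}}{\tr Z_i}\Bigr).$$
So it suffices to prove that $\Xi\geq2$.

Let $\kappa$ be obtained from $\lambda$ by removing both corners. Set
$$t:=(n-2r+1)^{-2}\leq\tfrac14,\qquad w:=f^\kappa(1-t),\qquad\alpha_i:=w/f_i\in[0,1-t].$$
By \eqref{young}, the nonzero eigenvalues of $K_i\tau K_i\tau$ are $t$, with multiplicity $f^\kappa$, and $1$, with multiplicity $f_i-f^\kappa$. The only nonzero eigenvalue of $K_1\tau K_2\tau$ is $1-t$, with multiplicity $f^\kappa$. Multiplying \eqref{average} for $K_1$ by $K_2$ and taking traces gives $(n-1)w=nf_1f_2/(f_1+f_2)$, that is,
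\begin{equation}\label{alphas}
\alpha_1+\alpha_2=\frac n{n-1}.
\end{equation}

Since $\tr F_\pm(X\otimes X)=\frac12\bigl((\tr X)^2\pm\tr X^2\bigr)$, we have for $i=1,2$
\begin{gather*}
2\tr Z_i=f_i(f_i\pm1),\qquad \tr Z_0=f_1f_2,\\
2W_{ii}=(f_i-w)^2\pm\bigl(f_i-w(1+t)\bigr),\qquad2W_{12}=w^2\pm w(1-t).
\end{gather*}
The relation $\sum_jW_{ij}=\tr Z_i$ then gives $W_{i0}=w(f_i-w)\pm tw$, and hence
\begin{align*}
1-\frac{W_{ii}}{\tr Z_i}&=2\alpha_i-\alpha_i^2\mp\frac{\alpha_i(1-t-\alpha_i)}{f_i\pm1},\\
1-\frac{W_{00}}{\tr Z_0}&=\alpha_1+\alpha_2-2\alpha_1\alpha_2\pm\frac{2tw}{f_1f_2}.
\end{align*}
Adding these and using \eqref{alphas}, we obtain
$$\Xi=2+\frac{n-2}{(n-1)^2}\pm\biggl(\frac{2tw}{f_1f_2}-\sum_{i=1}^2\frac{\alpha_i(1-t-\alpha_i)}{f_i\pm1}\biggr).$$
Here $0\leq\alpha_i(1-t-\alpha_i)\leq\frac14$. For the upper sign, the negative terms have total size at most $\frac1{2(n-1)}$. For the lower sign, the negative term has size
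$$\frac{2tn}{(n-1)(f_1+f_2)}\leq\frac n{4(n-1)(n-2)}.$$
Both bounds are less than $(n-2)/(n-1)^2$, so $\Xi\geq2$.
\end{proof}

\begin{lem}\label{adjacent}
If $\lambda=(n-r,r)$ and $\nu=(n-r-1,r+1)$ with $r\geq1$, then $T(\lambda,\nu,\lambda,\nu)\leq2$.
\end{lem}

\begin{proof}
The common child of $\lambda$ and $\nu$ is $\mu=(n-1-r,r)$, and $f:=f^\mu\geq4$. Let $K$ and $\tilde K$ be the projections onto $V_\mu$ in $V_\lambda$ and $V_\nu$. Put
$$\beta:=1-f/f^\lambda,\qquad\tilde\beta:=1-f/f^\nu,\qquad\theta:=(\beta\tilde\beta)^{1/2}/f.$$

We first show that
\begin{equation}\label{theta}
n\theta\leq1/2.
\end{equation}
By the hook length formula, $\beta=b_r$ and $\tilde\beta=1-b_{r+1}$, where $b_r:=\frac{r(n-2r+2)}{n(n-2r+1)}$ increases with $r$. For $r=1$, this gives
$$n^2\theta^2=\frac{n(n-4)}{(n-3)(n-2)^2},$$
which equals $\frac14$ for $n=6$ and is less than $\frac1{n-3}\leq\frac14$ for $n\geq7$. For $r=2$ and $n=6$, we have $\tilde\beta=0$. In the remaining cases we use $\beta\tilde\beta\leq b_r(1-b_r)\leq\frac14$ and $f\geq n$. The latter holds because $f=\frac{n-2r}{n-r}\binom{n-1}r$ equals $(n-1)(n-4)/2$ for $r=2$, and is at least $(n-1)(n-2)/3$ for $3\leq r\leq(n-2)/2$. This proves \eqref{theta}.

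The operators $A:=K-(1-\beta)$ and $B:=\tilde K-(1-\tilde\beta)$ have trace zero, and $\|A\otimes B\|=f^2\theta$. Write $A\otimes B=f^2\theta z$, where $z$ is a unit vector, or $z=0$ if $\theta=0$. Let $F$ be the flip of the two copies of $V_\mu$, and set
$$x:=F(K\otimes\tilde K)/f,\qquad u:=x-(K\otimes\tilde K)/f^2.$$
The unit vector $x$ spans $\cP^{\pi_2}_{n-1}$. The vector $u$ is orthogonal to $\cP^{\pi_1}_{n-1}$, and $\|u\|^2=1-f^{-2}\geq\frac{15}{16}$. By Theorem \ref{qubitground}, $\cG_n$ is spanned by the identity, and its orthogonal complement in $\cG_{n-1}$ is spanned by the orthogonal vectors $A\otimes1$, $1\otimes B$, $z$ and $u$. The first two are killed by $Q$. Lemma \ref{onepairing} gives $\|Qz\|^2,\|Qx\|^2\leq1/(n-1)$.

Next, $y:=(1-K)\otimes(1-\tilde K)$ is orthogonal to $x$, and
$$f\ip x{Sy}=\tr_{V_\mu}\bigl(K\tau(1-K)\tau K\cdot\tilde K\tau(1-\tilde K)\tau\tilde K\bigr)=0.$$
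Indeed, the first factor is supported on the child of $\mu$ with a shorter second row, and the second factor on the child with a shorter first row. By \eqref{gram}, $x$ is orthogonal to $Qy=\beta\tilde\beta+f^2\theta Qz$. Since $\tr x=1$, we get $\ip{Qx}{Qz}=-\theta$.

The vector $Qu$ is orthogonal to the identity, and it differs from $Qx-\theta Qz$ by a multiple of the identity. Using \eqref{theta}, we deduce
$$(n-1)\|Qu\|^2\leq1+(2n-1)\theta^2\leq\tfrac{155}{144},\qquad(n-1)|\ip{Qu}{Qz}|\leq n\theta\leq\tfrac12.$$
Consider $n-1$ times the Gram matrix of $Qz$ and $Qu/\|u\|$. Its diagonal entries are at most $1$ and $\frac{31}{27}$, and the square of its off-diagonal entry is at most $\frac4{15}$. Since $(\frac53-1)(\frac53-\frac{31}{27})=\frac{28}{81}>\frac4{15}$, its norm is at most $\frac53$. Hence $T\leq\frac53\cdot\frac n{n-1}\leq2$.
\end{proof}

\begin{prop}\label{qubitT}
If $|\ch(\ul)|\leq1/4$, then $T(\ul)\leq2$.
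\end{prop}

\begin{proof}
We may assume that $\cG_{n-1}\neq0$. We are free to exchange positions $1,2$ and to exchange positions $3,4$. By Theorem \ref{qubitground}, we may therefore assume that $\lambda^{(1)},\lambda^{(3)}$ have a common child, and that $\lambda^{(2)},\lambda^{(4)}$ have a common child. Now
$$\mathtt c(n-r,r)-\mathtt c(n-r-1,r+1)=n-2r\geq2.$$
So $4\ch(\ul)$ is a sum of two terms, each equal to $0$ or to some $\pm(n-2r)$. The nonzero terms have the parity of $n$. As $|4\ch(\ul)|\leq1$, either both terms vanish or they cancel. After exchanging positions, we get $\ul=(\lambda,\nu,\lambda,\nu)$ with $\lambda=(n-r,r)$, $\nu=(n-s,s)$ and $r\leq s$.

If $s\geq r+2$, then $\cG_{n-1}=\cP^{\pi_1}_{n-1}$, and Lemma \ref{onepairing} gives $T(\ul)\leq n/(n-1)$. If $s\leq1$, we apply Lemma \ref{hooks}. The other cases are Lemmas \ref{equal} and \ref{adjacent}.
\end{proof}

We can now prove our first main result.

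\begin{proof}[Proof of Theorem \ref{main1}]
By Corollary \ref{upper} and Lemma \ref{base}, it is enough to show that $\gamma_{n-1,2}\geq\frac12$ implies $\gamma_{n,2}\geq\frac12$ for $n\geq6$. By Lemma \ref{noninv}, we only consider invariant vectors. If $|\ch(\ul)|\geq\frac12$, we use Proposition \ref{chargebound}. Otherwise, we use Propositions \ref{recursion} and \ref{qubitT}.
\end{proof}

\section{The spectral gap in arbitrary local dimension}\label{qudit}
{\bf In this section, the number of rows is not restricted, and all constants implied by $O(\cdot)$ are absolute.}

\subsection{Neutral sectors}
{\bf In this subsection, $n\geq10$ and $\ul$ is a neutral sector.} Our aim is the following estimate.

\begin{prop}\label{generalT}
We have $T(\ul)\leq\frac32+O(n^{-1/2})$.
\end{prop}

We call two subspaces of $\cG_{n-1}$ \emph{weakly coupled} if all unit vectors $u,u'$ taken from the two subspaces satisfy
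$$\ip u{u'}=O(n^{-1/2}),\qquad\ip u{Su'}=O(n^{-3/2}).$$

\begin{lem}\label{assemble}
Suppose that $\cG_{n-1}$ is the sum of some of the spaces $\cP^\pi_{n-1}$ and a subspace $\cK$, and that these summands are pairwise weakly coupled. Suppose also that $n\|Qu\|^2\leq\frac32+O(n^{-1})$ for all unit vectors $u\in\cK$. Then $T(\ul)\leq\frac32+O(n^{-1/2})$.
\end{lem}

\begin{proof}
Let $u\in\cG_{n-1}$ be a unit vector orthogonal to $\cG_n$. Write $u=\sum_iu_i$, with one term in each of the at most four summands. Then $\sum_i\|u_i\|^2=1+O(n^{-1/2})$. Put $u_i':=(1-P^\pi_n)u_i$ for the term in $\cP^\pi_{n-1}$, and $u_i':=u_i$ for the term in $\cK$. The vector $u':=\sum_iu_i'$ differs from $u$ by an element of $\cG_n$, and $Qu\perp\cG_n$. Hence $\|Qu\|\leq\|Qu'\|$. Now expand $n\|Qu'\|^2$. The diagonal terms are bounded by Lemma \ref{onepairing} and the hypothesis on $\cK$, and the other terms are $O(n^{-1/2})$ by \eqref{gram}.
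\end{proof}

The main difficulty comes from children consisting of four hooks. We call a partition a \emph{near-hook} if it is not a hook but has a hook as a child. Thus a near-hook is $\lambda=(b+1,2,1^{a-1})$ with $a,b\geq1$ and $a+b=n-2$. Its only hook child is $\eta=(b+1,1^a)$, and the removed box has content $0$. By the hook length formula,
\begin{equation}\label{nearhook}
\frac{nf^\eta}{f^\lambda}=\Bigl(1+\frac1a\Bigr)\Bigl(1+\frac1b\Bigr)\leq4.
\end{equation}
If $\lambda^{(i)}$ is a near-hook, we write $\Pi_i$ for $K_\eta$ acting on the $i$-th factor.

\begin{lem}\label{projections}
Let $\lambda^{(i)}$ be a near-hook with parameters $a,b$, and let $w\in\cP^\pi_{n-1}$ be a unit vector.
\begin{enumerate}
\item If $a,b\geq2$ and $u=\Pi_iu$ is a unit vector, then $n\|Qu\|^2\leq\frac32+O(n^{-1})$.
\item We have $\|\Pi_iSw\|^2\leq4/(n-1)$.
\item If $\lambda^{(j)}$ is also a near-hook and $i,j$ lie in different pairs of $\pi$, then $\|\Pi_i\Pi_jSw\|\leq4/(n-1)$.
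\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{average} and \eqref{nearhook}, $nQ\Pi_iQ=(1+\frac1a)(1+\frac1b)Q$. Since $\max(a,b)\geq(n-2)/2$, this gives (1).

We have $\|\Pi_iSw\|^2=\ip w{\Pi_i^{[k]}w}$ for $k=n-1$, and hence for all $k<n$ by invariance. Summing over $k$ gives (2). In the same way, invariance under $\Sy_{n-1}\times\Sy_{n-1}$ gives $\|\Pi_i\Pi_jSw\|^2=\ip w{\Pi_i^{[k]}\Pi_j^{[l]}w}$ for all $k,l<n$. Summing over $k$ and $l$ gives (3).
\end{proof}

\begin{lem}\label{two}
Proposition \ref{generalT} holds if $\lambda^{(1)}=\lambda^{(3)}$ is a near-hook and $\lambda^{(2)},\lambda^{(4)}$ are hooks.
\end{lem}

\begin{proof}
Conjugating all four partitions changes the sign of each $N_e$ and preserves the diagonal action. So we may assume that $a\leq b$. Let $\cK$ be the orthogonal complement of $\cP^{\pi_1}_{n-1}$ in $\cG_{n-1}$. By Corollary \ref{generalground}, $\cK$ is supported on children consisting of four hooks, and its vectors are invariant under $\mathrm U(E)$, where $E:=E_{n-1}$.

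Let $u\in\cK$ be a unit vector, and let $\varrho$ be its reduced density matrix on factors $1$ and $3$. It acts on
$$\Lambda^aE\otimes(\Lambda^aE)^*=\mathcal W_0\oplus\mathcal W_1\oplus\cdots\oplus\mathcal W_a,$$
where $\mathcal W_k$ is the irreducible $\mathrm U(E)$-module of highest weight $(1^k,0,\ldots,0,(-1)^k)$. As $\varrho$ commutes with $\mathrm U(E)$, it is a scalar on each $\mathcal W_k$. The component of $u$ along $\mathcal W_0$ belongs to $\cP^{\pi_1}_{n-1}$, so $\varrho$ vanishes on $\mathcal W_0$. On $\mathcal W_1$, it is at most $\delta:=1/((n-2)^2-1)$.

As an $\Sy_{n-2}$-module, $\Lambda^aE=\Lambda^aE_{n-2}\oplus\Lambda^{a-1}E_{n-2}$ is a sum of two inequivalent irreducible modules. So its space of $\Sy_{n-2}$-endomorphisms has dimension two. This space is spanned by the identity and by the action of the element of $\mathfrak{gl}(E)$ that projects onto $E_{n-2}^\perp$. It is therefore the sum of $\mathcal W_0$ and a line in $\mathcal W_1$. It follows that $\|P^{\pi_1}_{n-2}u\|^2\leq\delta$.

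Both $S$ and $\Pi_1$ commute with $P^{\pi_1}_{n-2}$. For a unit vector $w\in\cP^{\pi_1}_{n-1}$, Lemma \ref{projections}(2) now gives
$$\ip u{Sw}=\ip{P^{\pi_1}_{n-2}u}{\Pi_1Sw}=O(n^{-3/2}).$$
Thus $\cK$ and $\cP^{\pi_1}_{n-1}$ are weakly coupled.

It remains to bound $n\|Qu\|^2$. For $a\geq2$, this is Lemma \ref{projections}(1). Let $a=1$, so that $\varrho\leq\delta$. By \eqref{young}, the operator $Y:=K_\eta\tau K_\eta$ on $V_\eta$ has the eigenvalue $-1/(n-3)$ with multiplicity $n-3$, and the eigenvalue $1$ with multiplicity one. Hence $\tr|Y|=2$, and
$$|\ip u{Su}|=|\ip u{(Y\otimes\tau\otimes Y\otimes\tau)u}|\leq\tr\bigl(\varrho\,(|Y|\otimes|Y|)\bigr)\leq4\delta.$$
By \eqref{gram}, $n\|Qu\|^2\leq1+O(n^{-1})$. So Lemma \ref{assemble} applies in both cases.
\end{proof}

\begin{lem}\label{four}
Proposition \ref{generalT} holds if all four components are near-hooks.
\end{lem}

\begin{proof}
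Exactly one child $\underline\eta$ of $\ul$ consists of four hooks. Its components have dimension at least $n-2$, and the projection onto it is $\Pi:=\Pi_1\Pi_2\Pi_3\Pi_4$. Let $\cK$ be the orthogonal complement of $\sum_\pi\cP^\pi_{n-1}$ in $\cG_{n-1}$. By Corollary \ref{generalground}(2), we have $\cK\subseteq V_{\underline\eta}$, and $\cK=0$ unless some component has $a,b\geq2$. So Lemma \ref{projections}(1) gives the bound on $\cK$ required in Lemma \ref{assemble}.

Fix a pairing $\pi$ and a unit vector $w\in\cP^\pi_{n-1}$. Let $u$ be either a unit vector in $\cK$ or the vector $\omega^{\pi'}_{\underline\eta}$ with $\pi'\neq\pi$. By \eqref{overlap}, $\|P^\pi_{n-1}u\|\leq1/(n-2)$. Lemma \ref{onepairing} with $m=n-1$ then gives $\|P^\pi_{n-2}u\|=O(n^{-1/2})$. By Lemma \ref{projections}(3),
$$\ip uw=O(n^{-1}),\qquad\ip u{Sw}=\ip{P^\pi_{n-2}u}{\Pi Sw}=O(n^{-3/2}).$$
It remains to consider unit vectors from two different spaces $\cP^\pi_{n-1}$ which are both orthogonal to $V_{\underline\eta}$. For them, both inner products are $O(n^{-2})$ by Lemma \ref{twopairings} and \eqref{rasala}. So the four summands are pairwise weakly coupled, and Lemma \ref{assemble} applies.
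\end{proof}

\begin{proof}[Proof of Proposition \ref{generalT}]
Suppose first that $\cG_{n-1}$ has no component in a child consisting of four hooks. Then $\cG_{n-1}=\sum_\pi\cP^\pi_{n-1}$ by Corollary \ref{generalground}(2). The summands are weakly coupled by Lemma \ref{twopairings} and \eqref{rasala}, so Lemma \ref{assemble} applies with $\cK=0$.

Otherwise, $\ul$ has a child consisting of hooks with legs satisfying $a_1+a_2=a_3+a_4$. Let $y_i$ be the content of the box removed from $\lambda^{(i)}$. Both sectors are neutral, so $y_1+y_2=y_3+y_4$. Each $\lambda^{(i)}$ is a hook or a near-hook; let $J$ be the set of positions of the near-hooks. For $i\in J$, we have $y_i=0$ and $2\leq a_i+1\leq n-2$. For $i\notin J$, the content $y_i$ is $n-1-a_i$ or $-1-a_i$, and it is nonzero. With $\epsilon_1=\epsilon_2=1$ and $\epsilon_3=\epsilon_4=-1$, we obtain
\begin{equation}\label{congruence}
\sum_{i\in J}\epsilon_i(a_i+1)\equiv0\pmod n.
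\end{equation}
This excludes $|J|=1$. The case $|J|=3$ is impossible as well, since the remaining $y_i$ would vanish. The cases $|J|=0$ and $|J|=4$ are Lemmas \ref{hooks} and \ref{four}.

Let $|J|=2$. We may exchange positions $1,2$, or exchange positions $3,4$, or exchange positions $2,3$ while conjugating these two partitions. Each operation preserves the operators $N_e$ and the diagonal action. So we may assume that $J=\{1,3\}$. Then \eqref{congruence} gives $a_1=a_3$, that is, $\lambda^{(1)}=\lambda^{(3)}$, and Lemma \ref{two} applies.
\end{proof}

\subsection{The complete graph}
We now combine the preceding estimates to obtain our second main result.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\gamma_n:=\gamma_{n,n}$. All sectors occur for $d=n$, so $\gamma_{n,d}\geq\gamma_n>0$ for every $d$. By Proposition \ref{generalT}, there is an absolute constant $n_1\geq10$ such that $T(\ul)\leq\frac74$ for all neutral sectors of size $n>n_1$. Every other sector has $|\ch(\ul)|\geq\frac14$. Hence Lemma \ref{noninv} and Propositions \ref{chargebound} and \ref{recursion} give
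$$\gamma_n\geq\min\Bigl\{\frac14,\ \Bigl(1+\frac1{4(n-2)}\Bigr)\gamma_{n-1}\Bigr\}\qquad(n>n_1).$$
The product of the factors $1+\frac1{4(n-2)}$ diverges. So there is an absolute constant $n_0\geq5$ such that $\gamma_n\geq\frac14$ for all $n\geq n_0$. This proves (a), and (b) follows from Corollary \ref{upper}.
\end{proof}

\subsection{The chain}
The passage from the complete graph to the chain follows the strategy of \cite[Sections 6--8]{LZ}, with a telescoping sum in place of their Poisson equation. We use Aldous' spectral gap theorem \cite{CLR}. For the path, it says that in every unitary representation of $\Sy_n$,
\begin{equation}\label{aldous}
\sum_{i=1}^{n-1}p_{\{i,i+1\}}\geq\Bigl(1-\cos\frac\pi n\Bigr)(1-Q)\geq\frac2{n^2}(1-Q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
On the sector $((n-1,1),(n),(n),(n))$, the operator $H_n^{\rm path}$ is half the Laplacian of the path. It has the eigenvalue $1-\cos(\pi/n)\leq\pi^2/(2n^2)$, which gives the upper bound.

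Let $\psi\perp\cG_n$, $\mathcal E:=\ip\psi{H_n^{\rm path}\psi}$ and $v:=Q\psi$. By \eqref{aldous}, $\|\psi-v\|^2\leq n^2\mathcal E/2$. Choose an invariant vector $\phi\perp\cG_n$ with $H_n\phi=v$. Put $q_e:=q_e^++q_e^-$ and $\phi_{ij}:=q_{\{i,j\}}\phi$, so that $v=\sum_{i<j}\phi_{ij}$. Let $x:=\|\phi_{12}\|^2$ and $y:=\ip{\phi_{12}}{\phi_{13}}\in\mathbb R$. Disjoint pairs give nonnegative inner products, so
$$\tbinom n2\,x=\ip\phi v\leq\|v\|^2/c,\qquad\tbinom n2\bigl(x+2(n-2)y\bigr)\leq\|v\|^2.$$
Set $\sigma:=\|v\|^2/\bigl(c\binom n2\bigr)$. For $3\leq j\leq n$, the number $x+(j-3)y$ lies between $x$ and $x+2(n-2)y$. Hence
$$x\leq\sigma,\qquad\Bigl\|\sum_{i\leq j-2}\phi_{ij}\Bigr\|^2=(j-2)\bigl(x+(j-3)y\bigr)\leq(j-2)\sigma.$$

For $i\leq j-2$, we have $\phi_{ij}-\phi_{i,j-1}=2p_{\{j-1,j\}}\phi_{ij}$. Telescoping gives
$$v=\sum_{i=1}^{n-1}(n-i)\,q_{\{i,i+1\}}\phi_{i,i+1}+\sum_{j=3}^n2(n-j+1)\,p_{\{j-1,j\}}\sum_{i\leq j-2}\phi_{ij}.$$
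Take the inner product with $\psi$. By \eqref{split} and the Cauchy--Schwarz inequality,
\begin{align*}
\|v\|^4&\leq\mathcal E\sigma\Bigl(\sum_{i=1}^{n-1}(n-i)^2+4\sum_{j=3}^n(n-j+1)^2(j-2)\Bigr)\\
&=\mathcal E\sigma\binom n2\frac{2n^2-4n+3}3.
\end{align*}
So $\|v\|^2\leq2n^2\mathcal E/(3c)$, and therefore $\|\psi\|^2\leq\bigl(\frac12+\frac2{3c}\bigr)n^2\mathcal E$. Since $H_n^{\rm path}$ vanishes on $\cG_n$, this is the lower bound. We only used $c\leq\min\{1,\gamma_{n,d}\}$, so the last assertion follows from Theorem \ref{main1}.
\end{proof}

\section*{Index of notation}
The table lists the recurring symbols and the places where they are defined.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline Symbol & Description & Section\\
\hline
$N_e$, $h_e$ & Local generator and the projection onto its range & 1\\
$H_n$, $H_n^{\rm path}$ & Hamiltonians of the complete graph and the chain & 1\\
$\gamma_{n,d}$ & Smallest positive eigenvalue of $H_n$ & 1\\
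$f^\lambda$, $\mathtt c(\lambda)$ & Dimension and content sum & \ref{basics}\\
$K_\mu$ & Projection onto the child $\mu$ & \ref{basics}\\
$E_n$ & Standard module of $\Sy_n$ & \ref{basics}\\
$\ul$, $V_{\ul}$ & A sector and its module & \ref{moment}\\
$p_e$, $q_e^\pm$ & The three summands of $h_e$ & \ref{moment}\\
$\cG_m$, $P_m$ & Ground space on $m$ sites and its projection & \ref{ground}\\
$\cP^\pi_m$, $P^\pi_m$ & Space of the pairing $\pi$ and its projection & \ref{ground}\\
$\ch(\ul)$ & Charge of a sector & \ref{charge}\\
$Q$, $S$ & Diagonal symmetrizer and last transposition & \ref{deletion}\\
$T(\ul)$ & Deletion constant of a sector & \ref{deletion}\\
\hline
\end{tabular}
\end{center}

\end{document}
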